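\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ol}{\overline}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Singular Spectrum for Interval Exchanges]{A Short Proof of Singular Spectrum for Schr\"odinger Operators over Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Schr\"odinger operators, singular spectrum, right limits, interval exchange transformations}
\subjclass[2020]{Primary 47B36; Secondary 37E05, 81Q10}

\begin{abstract}
Chaika, Damanik, and Kr\"uger showed that sampling any non-constant continuous function along the orbits of certain interval exchange transformations produces Schr\"odinger operators with purely singular spectrum. We give a short, self-contained proof. The original argument rests on Kotani theory and the Last--Simon theorem. We replace both by a half-page argument with continued fractions and Cauchy's estimate, which also proves Remling's theorem on right limits.
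\end{abstract}

\maketitle

\section{Introduction}\label{s.int}

Let $T$ be an interval exchange transformation of $\Omega=[0,1)$ and let $f:\Omega\to\R$ be bounded and continuous.\footnote{Boundedness is the standing assumption of \cite{cdk} and is in force throughout. We do not assume that $f$ has a limit at $1$.} Each $\omega\in\Omega$ determines a potential $V_\omega(n)=f(T^n\omega)$ and a self-adjoint operator on $\ell^2(\Z)$,
\begin{equation}\label{f.oper}
[H_\omega\psi](n)=\psi(n+1)+\psi(n-1)+V_\omega(n)\psi(n).
\end{equation}

Interest in these operators came from the Kotani--Last conjecture, according to which an ergodic family can have absolutely continuous spectrum only if its potentials are almost periodic. The conjecture has since been disproved \cite{a,vy}. Interval exchanges, however, support a strong statement in its direction. The following theorem of Chaika, Damanik, and Kr\"uger \cite[Theorem~1.2]{cdk} gave the first invertible maps for which no non-constant continuous sampling function produces absolutely continuous spectrum.

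\begin{theorem}\label{t.main}
Let $T$ exchange an odd number $r\ge3$ of intervals by reversing their order, and assume the Keane condition. If $f$ is continuous and not constant, then $\sigma_\ac(H_\omega)=\emptyset$ for all $\omega\in\Omega$.
\end{theorem}

The same paper treats weakly mixing exchanges when $f$ is Lipschitz \cite[Theorem~1.1]{cdk}. We obtain that result in a slightly stronger form.

\begin{theorem}\label{t.wm}
Let $T$ satisfy the Keane condition and be weakly mixing for some invariant Borel probability measure. If $f$ is continuous, of bounded variation, and not constant, then $\sigma_\ac(H_\omega)=\emptyset$ for all $\omega\in\Omega$.
\end{theorem}

The difficulty in both theorems is to show that, in the presence of absolutely continuous spectrum, one half of a potential determines the other. In \cite{cdk} this is imported from Kotani theory \cite{k}. One must then choose an ergodic measure, show that its support captures every potential, and invoke the theorem of Last and Simon \cite{ls} to pass from almost every $\omega$ to every $\omega$. As noted in \cite{cdk}, these inputs can also be drawn from Remling's theorem on right limits \cite{r}. That theorem rests in turn on the work of Breimesser and Pearson \cite{bp}, and its proof involves convergence in value distribution, spectral averaging, and estimates comparing harmonic measure with hyperbolic distance. The later versions in \cite{brz,r2,bly} follow the same scheme.

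We prove the required determinism directly and use none of these results. At a non-real energy, a long continued fraction forgets its initial value $w$. At a real energy, its Cayley transform has a modulus of continuity in $w$ that does not depend on the length. Both properties survive a weak-$*$ limit, after which $w$ can be chosen separately for each energy.

\medskip

\noindent\textit{Remarks.} (i) The outside results needed for Theorem~\ref{t.main} are textbook facts about bounded holomorphic functions and half-line Weyl functions, the stability of absolutely continuous spectrum under finite rank perturbations, and Keane's minimality theorem. Each is stated where it is needed. No invariant measure appears.
\\[1mm]
(ii) The statement of Theorem~\ref{t.refl} below is Remling's. The idea of comparing the Weyl function with a continued fraction started from a constant is due to Breimesser and Pearson. Schur functions are used in this context in \cite{brz,bly}, and weak limits of boundary values in \cite{r2}. What we have not found in the literature is the proof given here, in which the constant is left free until after the limit and Cauchy's estimate replaces the theory of value distribution.
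\\[1mm]
(iii) The dynamical ideas are those of \cite{cdk}: compare the two sides of a discontinuity, and follow a chain of discontinuities. We only shorten their implementation. The general criteria \cite[Theorems~5.2 and~5.4]{cdk} are recovered as Theorems~\ref{t.cont} and~\ref{t.W}. We do not settle the question, raised there, of whether Theorem~\ref{t.wm} holds for all non-constant continuous $f$.

\medskip

Section~\ref{s.gen} contains the spectral argument, for an arbitrary bounded potential. Section~\ref{s.iet} fixes the notation for interval exchanges, and Section~\ref{s.ac} proves the two theorems.

\section{Absolutely Continuous Spectrum and Right Limits}\label{s.gen}

The aim of this section is Corollary~\ref{c.det}. Write $\C^+$ for the open upper half-plane. The Cayley transform $\varphi(w)=(w-i)/(w+i)$ maps $\C^+$ bijectively onto the unit disk and satisfies
\begin{equation}\label{f.cayley}
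\varphi(1/\ol w)=-\ol{\varphi(w)}.
\end{equation}
A bounded holomorphic function $g$ on $\C^+$ has boundary values $g(E)=\lim_{y\downarrow0}g(E+iy)$ for almost every $E\in\R$, and it is their Poisson integral. If they vanish on a set of positive measure, then $g\equiv0$. See \cite[Chapters~I and~II]{g}.

\begin{lemma}\label{l.weak}
Let $g_k,g$ be holomorphic on $\C^+$ and bounded by $1$. If $g_k(z)\to g(z)$ whenever $\im z\ge2$, then the boundary values converge weak-$*$ in $L^\infty(\R)$.
\end{lemma}

\begin{proof}
By Vitali's theorem, $g_k\to g$ on all of $\C^+$. Thus the boundary values converge when tested against any Poisson kernel. These kernels span a dense subspace of $L^1(\R)$, because a bounded function with zero Poisson integral vanishes almost everywhere.
\end{proof}

For $v\in\R$ and $\im z\ge0$, the map $F_{v,z}(w)=1/(v-z-w)$ sends $\C^+$ into itself. We use the continued fraction notation
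$$
[b_0,\dots,b_n;w]_z=F_{b_0,z}\circ\dots\circ F_{b_n,z}(w),\qquad w\in\C^+.
$$
This expression is holomorphic in $w$, holomorphic in $z\in\C^+$, and continuous in $z$ up to the real axis.

Given a bounded real sequence $b=(b_0,b_1,\dots)$, let $H_b$ be the Schr\"odinger operator on $\ell^2(\{0,1,\dots\})$ with potential $b$, and let $m_b(z)=\langle\delta_0,(H_b-z)^{-1}\delta_0\rangle$. We recall the following from \cite{t}. The function $m_b:\C^+\to\C^+$ is holomorphic, $|m_b(z)|\le1/\im z$, and
\begin{equation}\label{f.ric}
m_b(z)=F_{b_0,z}(m_{Sb}(z)),\qquad Sb=(b_1,b_2,\dots).
\end{equation}
The vector $\delta_0$ is cyclic, and the absolutely continuous part of its spectral measure is $\pi^{-1}\im m_b(E)\,dE$. Hence $\sigma_\ac(H_b)\ne\emptyset$ exactly when the set
$$
A_b=\{E\in\R:\ \text{the boundary value } m_b(E) \text{ exists and lies in }\C^+\}
$$
has positive Lebesgue measure.

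\begin{lemma}\label{l.cf}
{\rm (a)} The function $m_b$ determines $b$.
\\[1mm]
{\rm (b)} Let $b^k$ be finite real sequences whose lengths tend to infinity, with $b^k_j\to b_j$ for each $j$. Then $[b^k;w_k]_z\to m_b(z)$ for $\im z\ge2$ and arbitrary $w_k\in\C^+$.
\end{lemma}

\begin{proof}
(a) By \eqref{f.ric}, $z+1/m_b(z)=b_0-m_{Sb}(z)$. Letting $\im z\to\infty$ gives $b_0$, and then the same identity gives $m_{Sb}$. Now iterate.

(b) For $\im z\ge2$ we have $|F_{v,z}|\le\frac12$ on $\C^+$, and therefore
$$
|F_{v,z}(w)-F_{v',z}(w')|\le\tfrac14\big(|v-v'|+|w-w'|\big).
$$
Expand $m_b$ by \eqref{f.ric} and apply this inequality $N$ times. If $b^k$ has more than $N$ entries, the two remaining tails have modulus at most $\frac12$, so
$$
\big|[b^k;w_k]_z-m_b(z)\big|\le\sum_{j<N}|b^k_j-b_j|+4^{-N}.
$$
Let $k\to\infty$ and then $N\to\infty$.
\end{proof}

For a bounded $V:\Z\to\R$, put $V_+=(V(0),V(1),\dots)$ and $V_-=(V(-1),V(-2),\dots)$. A \emph{right limit} of $V$ is a pointwise limit of translates $V(n_k+\cdot)$ with $n_k\to+\infty$. The right limits form a closed set in the product topology. The next theorem is \cite[Theorem~1.4]{r} in our normalization.

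\begin{theorem}[Remling]\label{t.refl}
If $W$ is a right limit of $V$, then
$$
\varphi(m_{W_-}(E))=-\ol{\varphi(m_{W_+}(E))}\quad\text{for almost every }E\in A_{V_+}.
$$
\end{theorem}

\begin{proof}
Let $V(n_k+\cdot)\to W$ with $n_k\to+\infty$, and fix $w\in\C^+$. Write $m_n$ for the Weyl function of $S^nV_+$, and set
$$
K_n(z,w)=[V(n-1),\dots,V(0);w]_z .
$$
By \eqref{f.ric}, $m_{n_k}(z)=[V(n_k),\dots,V(n_k+k);m_{n_k+k+1}(z)]_z$. So Lemma~\ref{l.cf}(b) shows that $m_{n_k}(z)\to m_{W_+}(z)$ and $K_{n_k}(z,w)\to m_{W_-}(z)$ for $\im z\ge2$. By Lemma~\ref{l.weak},
\begin{equation}\label{f.limit}
h_k:=\varphi(K_{n_k}(\cdot,w))+\ol{\varphi(m_{n_k})}\ \longrightarrow\ h:=\varphi(m_{W_-})+\ol{\varphi(m_{W_+})}
\end{equation}
weak-$*$ in $L^\infty(\R)$. Observe that $h$ does not depend on $w$.

Now let $E\in A_{V_+}$. Equation \eqref{f.ric} reads $m_{n+1}=V(n)-z-1/m_n$. By induction, every $m_n(E)$ exists and lies in $\C^+$, and the points $u_n(E)=1/\ol{m_n(E)}\in\C^+$ obey
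$$
u_{n+1}(E)=F_{V(n),E}(u_n(E)).
$$
Thus $u_n(E)=K_n(E,u_0(E))$, and \eqref{f.cayley} gives
$$
h_k(E)=\varphi\big(K_{n_k}(E,w)\big)-\varphi\big(K_{n_k}(E,u_0(E))\big).
$$
The function $\zeta\mapsto\varphi(K_{n_k}(E,\zeta))$ is holomorphic on $\C^+$ and bounded by $1$. By Cauchy's estimate, its derivative has modulus at most $1/\im\zeta$. Hence
\begin{equation}\label{f.bound}
|h_k(E)|\le\frac{|w-u_0(E)|}{\min\{\im w,\ \im u_0(E)\}},\qquad E\in A_{V_+}.
\end{equation}

A pointwise bound by a fixed measurable function is preserved under weak-$*$ limits. So $h$ satisfies \eqref{f.bound} almost everywhere on $A_{V_+}$. Outside a single null set, it does so for all $w$ in a countable dense subset of $\C^+$. For each remaining $E$, let $w\to u_0(E)$ through that subset. This gives $h(E)=0$.
\end{proof}

\begin{coro}\label{c.det}
Assume $\sigma_\ac(H_{V_+})\ne\emptyset$, and let $W,W'$ be right limits of $V$. If $W_-=W'_-$ or $W_+=W'_+$, then $W=W'$.
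\end{coro}

\begin{proof}
Suppose $W_-=W'_-$. By Theorem~\ref{t.refl}, the bounded holomorphic function $\varphi(m_{W_+})-\varphi(m_{W'_+})$ has boundary value zero almost everywhere on $A_{V_+}$, a set of positive measure. It therefore vanishes identically, and $W_+=W'_+$ by Lemma~\ref{l.cf}(a). For the other case, exchange $+$ and $-$ in the subscripts of $W$ and $W'$.
\end{proof}

\section{Interval Exchanges and the Keane Condition}\label{s.iet}

We need only two properties of interval exchanges, which we record here.

\begin{defi}
Let $r\ge2$ and $0=a_0<a_1<\dots<a_r=1$. An interval exchange transformation is a bijection $T:\Omega\to\Omega$ that acts by a translation on each $I_j=[a_{j-1},a_j)$. Let $D=\{a_1,\dots,a_{r-1}\}$, and let $D'$ be the set of non-zero left endpoints of the intervals $TI_j$. The Keane condition is
\begin{equation}\label{f.keane}
T^nD'\cap D=\emptyset\quad\text{for all }n\ge0.
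\end{equation}
\end{defi}

\noindent\textit{Remarks.} (i) Condition \eqref{f.keane} is equivalent to the usual requirement that the points of $D$ have infinite, pairwise disjoint orbits. Indeed, both exclude $T0=0$, which would put $a_1$ in $D'=TD$. Then $0\in TD$ and $D'=(TD\setminus\{0\})\cup\{T0\}$, so both say that $T^nD\cap D=\emptyset$ for all $n\ge1$.
\\[1mm]
(ii) Every power $T^n$, $n\in\Z$, is an interval exchange, and so is right-continuous. Passing to $T^{-1}$ swaps $D$ and $D'$ and preserves \eqref{f.keane}.

\medskip

The first property is Keane's theorem \cite{ke}; see also \cite[Proposition~4.1]{v}.

\begin{prop}[Keane]\label{p.keane}
Under the Keane condition, every forward orbit of $T$ is dense in $\Omega$.
\end{prop}

\begin{lemma}\label{l.side}
Assume the Keane condition and let $x\in\Omega$. Then either all $T^n$ with $n\ge0$, or all $T^n$ with $n\le0$, are continuous at $x$.
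\end{lemma}

\begin{proof}
The map $T$ is continuous off $D$, and $T^{-1}$ is continuous off $D'$. If both alternatives failed, we would have $T^ix\in D$ and $T^{-j}x\in D'$ for some $i,j\ge0$. This contradicts \eqref{f.keane} with $n=i+j$.
\end{proof}

\section{Absence of Absolutely Continuous Spectrum}\label{s.ac}

In this section $T$ always satisfies the Keane condition. We first show that absolutely continuous spectrum forces $f$ to hide all discontinuities of the iterates of $T$.

\begin{theorem}\label{t.cont}
If $\sigma_\ac(H_\omega)\ne\emptyset$ for some $\omega\in\Omega$, then $f\circ T^n$ is continuous on $\Omega$ for every $n\in\Z$.
\end{theorem}

\begin{proof}
The operator $H_\omega$ is a rank two perturbation of the direct sum of its restrictions to $n\ge0$ and $n<0$. A finite rank perturbation leaves the absolutely continuous spectrum unchanged \cite[Theorem~XI.8]{rs}, so one of the restrictions has absolutely continuous spectrum. Replacing $(T,\omega)$ by $(T^{-1},T^{-1}\omega)$ if necessary, we may assume it is the one to $n\ge0$. Then Corollary~\ref{c.det} applies to $V_\omega$.

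Every $V_x$, $x\in\Omega$, is a right limit of $V_\omega$. Indeed, Proposition~\ref{p.keane} provides $n_k\to+\infty$ such that $T^{n_k}\omega\to x$ from the right, and each $f\circ T^n$ is right-continuous.

Now let $x_k\to x$ in $\Omega$. Any limit point $W$ of the potentials $V_{x_k}$ in the product topology is again a right limit of $V_\omega$. By Lemma~\ref{l.side}, $W$ agrees with $V_x$ for all $n\ge0$ or for all $n\le0$. Hence $W=V_x$ by Corollary~\ref{c.det}. Since $f$ is bounded, compactness gives $V_{x_k}\to V_x$ pointwise, which is the assertion.
\end{proof}

It remains to see when the conclusion of Theorem~\ref{t.cont} forces $f$ to be constant. Write $T_-x=\lim_{y\uparrow x}Ty$.

\begin{defi}\label{d.W}
We say that $T$ is of Type W if there are $v_1,\dots,v_s\in D$ such that, with $v_{s+1}=0$,
\begin{equation}\label{f.chain}
Tv_1=0\qquad\text{and}\qquad T_-v_i=Tv_{i+1}\quad(1\le i\le s).
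\end{equation}
\end{defi}

\noindent\textit{Remark.} This is the hypothesis of \cite[Theorem~5.4]{cdk}, which is identified there with the Type W condition of Chaves and Nogueira \cite{cn}. The graph used in \cite{cdk} is a disjoint union of cycles on the vertices $a_0,\dots,a_r$. It has an edge $u\to v$ whenever $T_-u=Tv$, and two special edges, one from $0$ to $T^{-1}0$ and one ending at $1$. Some cycle contains exactly one special edge if and only if the cycle through $0$ avoids $1$. This means that it has the form $0\to v_1\to\dots\to v_s\to0$ with $v_i\in D$, which is \eqref{f.chain}.

\begin{theorem}\label{t.W}
If $T$ is of Type W and $f$ is continuous and not constant, then $\sigma_\ac(H_\omega)=\emptyset$ for all $\omega\in\Omega$.
\end{theorem}

\begin{proof}
Suppose $\sigma_\ac(H_\omega)\ne\emptyset$ for some $\omega$, and let $g=f\circ T^n$ with $n\ge0$. By Theorem~\ref{t.cont}, both $g\circ T$ and $g$ are continuous on $\Omega$. Together with \eqref{f.chain}, this gives
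$$
g(Tv_i)=\lim_{y\uparrow v_i}g(Ty)=g(Tv_{i+1}),\qquad 1\le i\le s.
$$
Hence $g(0)=g(Tv_1)=g(Tv_{s+1})=g(T0)$, that is, $f(T^n0)=f(T^{n+1}0)$. So $f$ is constant on the forward orbit of $0$. That orbit is dense, and therefore $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Here $T$ maps $[a_{j-1},a_j)$ onto $[1-a_j,1-a_{j-1})$. Thus $Ta_{r-1}=0$, and
$$
T_-a_j=1-a_{j-1}=Ta_{j-2},\qquad 2\le j\le r-1.
$$
Since $r$ is odd, the points $a_{r-1},a_{r-3},\dots,a_2$ satisfy \eqref{f.chain}, and Theorem~\ref{t.W} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wm}]
Suppose $\sigma_\ac(H_\omega)\ne\emptyset$ for some $\omega$, so that every $f\circ T^n$ is continuous. The total variation of a continuous function is additive over finite partitions of $\Omega$ into half-open intervals, and $T^n$ rearranges such a partition by translations. Hence $f\circ T^n$ has the same total variation as $f$.

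Let $\mu$ be the weakly mixing measure and $c=\int f\,d\mu$. By weak mixing, $f\circ T^{n_k}\to c$ weakly in $L^2(\mu)$ along some sequence $n_k$; see \cite[Section~1.7]{w}. By Helly's selection theorem, a subsequence converges pointwise, and hence in $L^2(\mu)$. Along it,
$$
\|f-c\|_{L^2(\mu)}=\|f\circ T^{n_k}-c\|_{L^2(\mu)}\to0 .
$$
So the open set $U=\{f\ne c\}$ is $\mu$-null. If $U$ were non-empty, the null sets $T^{-n}U$, $n\ge0$, would cover $\Omega$ by Proposition~\ref{p.keane}. Thus $f$ is constant.
\end{proof}

\end{document}
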